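\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\xx}{\langle x\rangle}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Smoothing with unbounded potentials]
{A short proof of the smoothing estimate for the Schr\"odinger equation with unbounded potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local in time smoothing estimate of D'Ancona and Fanelli for the magnetic Schr\"odinger equation with polynomially growing potentials. One smooth multiplier serves in all dimensions $n\ge3$. The magnetic term is absorbed by a pointwise inequality, so no bound on the derivatives of the magnetic field is needed. For time dependent vector potentials $A$, the original statement omits a condition on $\partial_tA$. We supply it, and show by a counterexample that the statement is false without it.
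\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Solutions of the free Schr\"odinger equation on $\R^n$ gain half a derivative, locally in space and on average in time:
\begin{equation}\label{eq:free}
  \sup_{R>0}\frac1R\int_{\R}\int_{|x|\le R}|\nabla e^{it\Delta}f|^2\,dx\,dt
  \lesssim\|f\|_{\dot H^{1/2}}^2 .
\end{equation}
This goes back to Constantin and Saut \cite{CS}, Sj\"olin \cite{Sj} and Vega \cite{Ve}. Throughout, $a\lesssim b$ means $a\le Cb$, and we write $r=|x|$, $\xx=(1+r^2)^{1/2}$ and $R\vee r=\max\{R,r\}$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the norm and product of $L^2(\R^n)$.

We are concerned with the analogue of \eqref{eq:free} for
\begin{equation}\label{eq:schro}
  iu_t-\nabla_A^2u+V(t,x)u=0,\qquad u(0)=f,\qquad \nabla_A=\nabla-iA(t,x),
\end{equation}
on $[-T,T]\times\R^n$, where $n\ge3$ and the potentials $V\in C^1$, $A\in C^2$ are real valued. The half derivative survives for potentials $V$ of at most quadratic and $A$ of at most linear growth; see Yajima \cite{Ya} and Doi \cite{Do}. If $V\simeq\xx^m$ with $m>2$, the gain drops to $1/m$, as shown by Yajima and Zhang \cite{YZ}; Robbiano and Zuily \cite{RZ} treated more general operators. These works use pseudodifferential methods and require smooth coefficients.

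D'Ancona and Fanelli \cite{DF} obtained an estimate of the form \eqref{eq:free} by the multiplier method, under conditions on only a few derivatives of the potentials. Besides a virial identity, their proof has two main components:
\begin{itemize}
\item a piecewise defined multiplier, whose bilaplacian contains singular measures and is computed separately for $n=3$ and $n\ge4$;
\item a bilinear interpolation estimate for the magnetic term, which requires a bound on a derivative of the magnetic field.
\end{itemize}
Our aim is to dispense with both. We use the multiplier $(r^2+R^2)^{1/2}$, and we absorb the magnetic term into the tangential part of its Hessian.

\begin{definition}\label{def:fields}
The magnetic and electric fields are
\[
  B_{jk}=\partial_kA_j-\partial_jA_k,\qquad E=\nabla V-\partial_tA .
\]
For $x\ne0$ we put $B_\tau=\frac xrB$, $E_r=\frac xr\cdot E$ and $A_r=\frac xr\cdot A$, so that $E_r=\partial_rV-\partial_tA_r$. The radial and tangential derivatives of $u$ are
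\[
  \nabla_A^ru=\frac xr\cdot\nabla_Au,\qquad
  \nabla_A^\tau u=\nabla_Au-\frac xr\nabla_A^ru .
\]
\end{definition}

Since $B$ is antisymmetric, $B_\tau\cdot x=0$. We write $D_j=\partial_j-iA_j$ and $J=\Im(\overline u\,\nabla_Au)$, and we sum over repeated indices from $1$ to $n$. The starting point is the following identity.

\medskip
\textsc{Virial identity.} \textit{Let $u\in C([-T,T];W^{1,2}_{\rm loc})$ solve the equation in \eqref{eq:schro}, and let $X\in C_0^\infty(\R^n;\R^n)$. Then}
\begin{equation}\label{eq:virial}
\begin{split}
  \int_{-T}^T\!\int\Big[2\,\partial_kX_j\,&\Re(D_ju\overline{D_ku})
  -\tfrac12|u|^2\Delta(\nabla\cdot X)\Big]dx\,dt\\
  &=\int_{-T}^T\!\int X\cdot\big(E|u|^2+2BJ\big)\,dx\,dt
  -\Big[\int X\cdot J\,dx\Big]_{-T}^T .
\end{split}
\end{equation}

For static potentials, see Fanelli and Vega \cite{FV}. The derivation in Section \ref{sec:virial} follows the local momentum balance of Colliander, Czubak and Lee \cite[Section 3]{CCL}. The identity in \cite{DF} has $\nabla V$ in place of $E$, because its proof does not differentiate $A$ in time. This affects the statement of the theorem, as explained below.

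The assumptions of \cite{DF} are that, for some $c,C>0$, $m\ge2$ and $m/2\le\lambda\le m-1$,
\begin{gather}
  c\xx^m\le V\le C\xx^m,\label{eq:ass1}\\
  \partial_rV\le C\xx^{m-1},\qquad
  |B_\tau|\le C\xx^{\lambda-m/2},\qquad
  |\nabla\cdot B_\tau|\le C\xx^\lambda,\label{eq:ass2}
\end{gather}
together with the following condition.

\medskip
\textbf{Assumption (H).} \textit{The operators $H(t)=-\nabla_A^2+V$, $|t|\le T$, are essentially selfadjoint on $C_0^\infty$, and their closures have a common domain. Put $\HH^s=D(H(0)^{s/2})$ and $\|f\|_{\HH^s}=\|H(0)^{s/2}f\|$. Problem \eqref{eq:schro} has a linear solution map $f\mapsto u$, from $L^2$ to $C([-T,T];L^2)$ and from $\HH^1$ to $C([-T,T];\HH^1)$, with}
\begin{equation}\label{eq:energy}
  \|u(t)\|\le C_T\|f\|,\qquad \|H(t)^{1/2}u(t)\|\le C_T\|f\|_{\HH^1}.
\end{equation}

In \cite{DF} it is also assumed that $C_0^\infty$ data give solutions in $C([-T,T];\HH^{3/2})$; we shall not need this. The quantity to be estimated is
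\[
  \NN_R(u)=\int_{-T}^T\!\bigg\{\int\bigg[\frac{R^2|\nabla_Au|^2}{(R\vee r)^3}
  +\frac{|\nabla_A^\tau u|^2}{r}+(n-3)\frac{|u|^2}{r^3}\bigg]dx
  +\frac1{R^2}\int_{|x|=R}|u|^2d\sigma\bigg\}dt .
\]
Our main result is the following.

\begin{theorem}\label{the:main}
Let $n\ge3$, $V\ge c>0$, and assume (H). Suppose that, for some $K>0$ and $\frac12\le s\le1$,
\begin{equation}\label{eq:hyp}
  E_r+r|B_\tau|^2\le KV^s .
\end{equation}
Then for all $f\in\HH^s$ the solution of \eqref{eq:schro} satisfies
\begin{equation}\label{eq:main}
  \sup_{R>0}\NN_R(u)\le C\|f\|_{\HH^s}^2,
\end{equation}
where $C$ depends only on $n,c,K,T,C_T$.
\end{theorem}

Under \eqref{eq:ass1} and \eqref{eq:ass2} we have $r|B_\tau|^2\lesssim\xx^{2\lambda-m+1}\le\xx^\lambda\le\xx^{m-1}$ and $\xx^{sm}\lesssim V^s$. Moreover $\frac12\le\frac\lambda m\le1-\frac1m$. Hence Theorem \ref{the:main} gives at once the theorem of D'Ancona and Fanelli \cite[Theorem 1.2]{DF}, in the following form.

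\begin{corollary}\label{cor:DF}
Let $n\ge3$ and assume \eqref{eq:ass1}, \eqref{eq:ass2} and (H). If $A$ depends on time, assume also
\begin{equation}\label{eq:extra}
  -\partial_tA_r\le C\xx^{m-1}.
\end{equation}
Then \eqref{eq:main} holds with $s=1-1/m$. If in addition $E_r\le C\xx^\lambda$, in particular if $E_r\le0$, it holds with $s=\lambda/m$.
\end{corollary}

Condition \eqref{eq:extra} does not appear in \cite{DF}. It is automatic when $\partial_tA_r=0$, which is the case in which the virial identity used there is correct. In general it cannot be omitted: the theorem as stated in \cite{DF} is false for time dependent $A$.

\begin{proposition}\label{pro:counter}
Let $n\ge3$, $T>0$ and $V=\xx^2$. There is a smooth $A(t,x)$ with $B\equiv0$ such that all the assumptions of \cite{DF} hold with $m=2$, $\lambda=1$, and yet
\[
  \sup_{R>0}\ \sup_{0\ne f\in\HH^1}\ \frac1{\|f\|_{\HH^{1/2}}^2}
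  \int_{-T}^T\!\int\frac{R^{n-1}|\nabla_Au|^2}{(R\vee r)^n}\,dx\,dt=\infty .
\]
\end{proposition}

The example is given in Appendix \ref{sec:counter}, and plays no role in the proof of Theorem \ref{the:main}.

\begin{remark}
Corollary \ref{cor:DF} contains all the estimates of \cite[Theorem 1.2]{DF}. The gradient there carries the weight $R^{n-1}(R\vee r)^{-n}$, which is at most $R^2(R\vee r)^{-3}$. For $n=3$ the last term is printed with $d\sigma$ but over $|x|\le R$. We bound the integral over the sphere, and integration in the radius then also bounds $R^{-3}\int_{-T}^T\int_{|x|\le R}|u|^2dx\,dt$. The final clause of the corollary covers the repulsive case of \cite{DF}, although $\partial_rV\le0$ is in fact incompatible with \eqref{eq:ass1}. The upper bound on $V$ and the bound on $\nabla\cdot B_\tau$ are not used.
\end{remark}

\begin{remark}
The individual tools are known. The multiplier is the usual regularization of the Morawetz weight $|x|$; see Tao \cite[Section 2.3]{Ta}. The absorption of $B_\tau$ by the tangential derivative is used in \cite[Section 3]{FV} for small decaying fields. Lemma \ref{lem:boundary} is a version of \cite[Lemma 3.1]{FV} and of the first half of \cite[Lemma 4.2]{DF}, and we include its proof. The point here is that these tools suffice for growing fields, with no smallness, and reduce all the conditions on the fields to \eqref{eq:hyp}.
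\end{remark}

\section{Proof of the virial identity}\label{sec:virial}

Put $D_0=\partial_t-iV$, so that the equation reads $Lu=0$ with $L=iD_0-D_kD_k$. With $\partial_0=\partial_t$ and $0\le\alpha\le n$, we have
\[
  \partial_\alpha(\overline vw)=\overline{D_\alpha v}\,w+\overline v\,D_\alpha w,
  \qquad [D_0,D_j]=iE_j,\qquad [D_j,D_k]=iB_{jk}.
\]
For any smooth function $u$, these rules give
\begin{align*}
  \partial_tJ_j&=2\Im(\overline{D_0u}\,D_ju)+\partial_j\Im(\overline u\,D_0u)+E_j|u|^2,\\
  2\Re(\overline{D_kD_ku}\,D_ju)&=2\partial_k\Re(D_ju\overline{D_ku})-\partial_j|\nabla_Au|^2+2B_{jk}J_k,\\
  \Re(\overline u\,D_kD_ku)&=\tfrac12\Delta|u|^2-|\nabla_Au|^2 .
\end{align*}
Substituting $D_0u=-i(D_kD_ku+Lu)$ in the first line and using the other two, we get
\begin{equation}\label{eq:balance}
\begin{split}
  \partial_tJ_j={}&2\partial_k\Re(D_ju\overline{D_ku})-\tfrac12\partial_j\Delta|u|^2
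  +E_j|u|^2+2B_{jk}J_k\\
  &+2\Re(\overline{Lu}\,D_ju)-\partial_j\Re(\overline u\,Lu).
\end{split}
\end{equation}

Now let $u\in C([-T,T];W^{1,2}_{\rm loc})$ solve $Lu=0$, and let $u_\varepsilon$ be its mollification in $(t,x)$. Write $L=i\partial_t-\Delta+L_1$, where $L_1$ is of first order in $x$ with continuous coefficients. In $L^2_{\rm loc}((-T,T)\times\R^n)$ we have
\[
  u_\varepsilon\to u,\qquad\nabla u_\varepsilon\to\nabla u,\qquad
  Lu_\varepsilon=L_1u_\varepsilon-(L_1u)_\varepsilon\to0 .
\]
Thus $u$ satisfies \eqref{eq:balance}, without its second line, in the sense of distributions. Testing against $X_j$ and integrating in time gives \eqref{eq:virial}, since $\int X\cdot J\,dx$ is continuous on $[-T,T]$. \qed

\section{Choice of the multiplier}\label{sec:multiplier}

Fix $R>0$ and let
\[
  \phi=(r^2+R^2)^{1/2}.
\]
Then $\nabla\phi=x/\phi$. The Hessian has radial eigenvalue $R^2/\phi^3$ and tangential eigenvalue $1/\phi$, so
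\begin{equation}\label{eq:hess}
  \partial_j\partial_k\phi\;\Re(D_ju\overline{D_ku})
  =\frac{R^2}{\phi^3}|\nabla_A^ru|^2+\frac1\phi|\nabla_A^\tau u|^2,
  \qquad \Delta\phi=\frac{n-1}\phi+\frac{R^2}{\phi^3}\le\frac nr .
\end{equation}
The formula $-\Delta\phi^{-a}=a(n-2-a)\phi^{-a-2}+a(a+2)R^2\phi^{-a-4}$, with $a=1$ and $a=3$, gives
\begin{equation}\label{eq:bilap}
  -\Delta^2\phi=\frac{(n-1)(n-3)}{\phi^3}+\frac{6(n-3)R^2}{\phi^5}+\frac{15R^4}{\phi^7}.
\end{equation}

Since $B_\tau$ is tangential,
\[
  2r|B_\tau\cdot J|\le2r|B_\tau|\,|u|\,|\nabla_A^\tau u|
  \le|\nabla_A^\tau u|^2+r^2|B_\tau|^2|u|^2 .
\]
Together with \eqref{eq:hyp} and $r\le\phi$, this bounds the whole contribution of the fields:
\begin{equation}\label{eq:force}
  \nabla\phi\cdot\big(E|u|^2+2BJ\big)
  =\frac r\phi\big(E_r|u|^2+2B_\tau\cdot J\big)
  \le\frac{|\nabla_A^\tau u|^2}\phi+KV^s|u|^2 .
\end{equation}

Let $f\in\HH^1$. By (H), $C_0^\infty$ is dense in $\HH^1$ and
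\begin{equation}\label{eq:form}
  \|H(t)^{1/2}v\|^2=\|\nabla_Av\|^2+\|V^{1/2}v\|^2,\qquad v\in\HH^1 .
\end{equation}
Hence $u\in C([-T,T];W^{1,2}_{\rm loc})$, and $|\nabla_Au|^2+V|u|^2$ is integrable on $[-T,T]\times\R^n$.

Apply \eqref{eq:virial} with $X=\zeta(x/\rho)\nabla\phi$, where $\zeta\in C_0^\infty$, $0\le\zeta\le1$ and $\zeta=1$ near $0$. Bound the field term by \eqref{eq:force}, and then let $\rho\to\infty$. Dominated convergence applies, because $X$ and its first three derivatives are bounded uniformly in $\rho\ge1$. By \eqref{eq:hess}, the left side contains $2|\nabla_A^\tau u|^2/\phi$, which absorbs the first term on the right of \eqref{eq:force}. Using \eqref{eq:bilap} we obtain
\begin{equation}\label{eq:key}
\begin{split}
  \int_{-T}^T\!\int\bigg[\frac{R^2}{\phi^3}|\nabla_A^ru|^2&+\frac{|\nabla_A^\tau u|^2}\phi
  +\Big(\frac{n-3}{\phi^3}+\frac{R^4}{\phi^7}\Big)|u|^2\bigg]dx\,dt\\
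  &\le K\int_{-T}^T\|V^{s/2}u\|^2dt-\Big[\int\nabla\phi\cdot J\,dx\Big]_{-T}^T .
\end{split}
\end{equation}

\section{Proof of Theorem \ref{the:main}}\label{sec:proof}

We use the classical Heinz inequality, in the form given by Kato \cite[Theorem 1]{Ka}.

\begin{lemma}[Heinz inequality]\label{lem:heinz}
Let $P,Q$ be nonnegative selfadjoint operators on a Hilbert space. Let $Y$ be an operator of norm at most $M$ which maps $D(Q)$ into $D(P)$, with $\|PYv\|\le M\|Qv\|$. Then, for $0\le\theta\le1$, $Y$ maps $D(Q^\theta)$ into $D(P^\theta)$ and $\|P^\theta Yv\|\le M\|Q^\theta v\|$.
\end{lemma}

Take $Y\colon f\mapsto u(t)$ and $Q=H(0)^{1/2}$, with $P=V(t,\cdot)^{1/2}$ or $P=H(t)^{1/2}$. By \eqref{eq:energy} and \eqref{eq:form} we get
\begin{equation}\label{eq:frac}
  \|V^{s/2}u(t)\|\le C_T\|f\|_{\HH^s},\qquad
  \|H(t)^{1/4}u(t)\|\le C_T\|f\|_{\HH^{1/2}}\lesssim\|f\|_{\HH^s},
\end{equation}
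where the last step uses $s\ge\frac12$ and $H(0)\ge c$. The same lemma handles the boundary term in \eqref{eq:key}.

\begin{lemma}\label{lem:boundary}
For $|t|\le T$, $R>0$ and $v\in\HH^1$,
\[
  \Big|\Im\int\overline v\,\nabla\phi\cdot\nabla_Av\,dx\Big|\le4\|H(t)^{1/4}v\|^2 .
\]
\end{lemma}

\begin{proof}
The left side is $|\langle Sv,v\rangle|$, where $S=-i(\nabla\phi\cdot\nabla_A+\frac12\Delta\phi)$ is symmetric. Put $\Lambda=H(t)^{1/2}$. For $v\in C_0^\infty$, the identity $|v|\nabla|v|=\Re(\overline v\,\nabla_Av)$ gives $|\nabla|v||\le|\nabla_Av|$. So the classical Hardy inequality, applied to $|v|$, yields $\|v/r\|\le\frac2{n-2}\|\nabla_Av\|$. Since $|\nabla\phi|\le1$ and $0\le\Delta\phi\le n/r$,
\[
  \|Sv\|\le\Big(1+\frac n{n-2}\Big)\|\nabla_Av\|\le4\|\Lambda v\| ,
\]
and this extends to $\HH^1$ by density. Thus $Y=S\Lambda^{-1}$ has norm at most $4$, and $\Lambda^{-1}Y=Y^*\Lambda^{-1}$ by the symmetry of $S$. Lemma \ref{lem:heinz} therefore applies with $P=Q=\Lambda^{-1}$, $M=4$ and $\theta=\frac12$. At the vector $\Lambda v$ it gives $\|\Lambda^{-1/2}Sv\|\le4\|\Lambda^{1/2}v\|$, whence $|\langle Sv,v\rangle|\le4\|\Lambda^{1/2}v\|^2$.
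\end{proof}

We now conclude. For $f\in\HH^1$, \eqref{eq:frac} and Lemma \ref{lem:boundary} bound the right side of \eqref{eq:key} by $C\|f\|_{\HH^s}^2$, uniformly in $R$. The left side then controls each term of $\NN_R(u)$.

The first term is controlled because $R^2/\phi^3\le1/\phi$ and $\phi\le\sqrt2\,(R\vee r)$. The second and third do not involve $R$, and their bounds follow by monotone convergence as $R\downarrow0$ in \eqref{eq:key}. For the last term, the divergence theorem applied to $x|u|^2$ gives
\begin{equation}\label{eq:trace}
\begin{split}
  \frac1{R^2}\int_{|x|=R}|u|^2d\sigma
  &=\frac1{R^3}\int_{|x|\le R}\big[n|u|^2+2\Re(\overline u\,x\cdot\nabla_Au)\big]dx\\
  &\le\int_{|x|\le R}\Big[\frac{n+1}{R^3}|u|^2+\frac1R|\nabla_A^ru|^2\Big]dx .
\end{split}
\end{equation}
Since $\phi\simeq R$ on this ball, \eqref{eq:key} bounds the time integral of the right side.

Finally, let $f\in\HH^s$ and choose $f_k\in\HH^1$ with $f_k\to f$ in $\HH^s$. The solutions $u_k$ converge to $u$ in $C([-T,T];L^2)$. By \eqref{eq:main} applied to $u_k-u_l$, they also converge in $L^2([-T,T];W^{1,2}_{\rm loc})$. Fatou's lemma for the volume terms, and \eqref{eq:trace} for the surface term, give \eqref{eq:main} for $f$. \qed

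\appendix
\section{A counterexample}\label{sec:counter}

We prove Proposition \ref{pro:counter}. We take $A=\nabla\chi$, with $\chi$ chosen so that the electric field holds a fast Gaussian packet on a circle. The packet is a coherent state of a harmonic oscillator. Comparing a trapped approximate solution with an exact one is a standard way to disprove smoothing; see for instance \cite{CW}.

\subsection*{The potential}
Fix a real $g\in C_0^\infty(-1,1)$ with $g(y)=y$ for $|y|\le\frac12$. For each integer $N\ge2$ put $R=2^N$ and
\begin{gather*}
  z=e^{2iNt}(x_1+ix_2),\qquad
  b=\frac{R^2}{N^4}\,g\Big(N^4\frac{r^2-R^2}{R^2}\Big),\\
  \chi_N=-\frac{N^2-1}{2N^2}\,b\,\Im\big[(z/r)^N\big].
\end{gather*}
The $\chi_N$ are smooth and supported in disjoint shells $r\simeq2^N$. Since $|z/r|\le1$,
\[
  |\partial_t^j\nabla^k\chi_N|\lesssim N^{2j-4}R^2(N^4/R)^k,\qquad 0\le j,k\le2 .
\]
Let $\chi=\sum_{N\ge N_0}\chi_N$, with $N_0$ large, and $A=\nabla\chi$. With $V=\xx^2$ we then have
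\begin{equation}\label{eq:chi}
  |\nabla\chi|\lesssim\xx,\qquad|\Delta\chi|+|\chi_{tt}|\lesssim V,\qquad
  |\chi_t|\lesssim N_0^{-2}V .
\end{equation}
As $B=0$, conditions \eqref{eq:ass1} and \eqref{eq:ass2} hold with $m=2$, $\lambda=1$.

\subsection*{Well posedness}
The oscillator $H_0=-\Delta+V$ is essentially selfadjoint on $C_0^\infty$. On its domain $\mathcal D$ it satisfies the standard bound $\|\Delta v\|+\|\xx\nabla v\|+\|Vv\|\lesssim\|H_0v\|$. By \eqref{eq:chi}, the operators $e^{\pm i\chi(t)}$ are uniformly bounded and strongly continuous on $\mathcal D$ and on $D(H_0^{1/2})$. They also preserve $C_0^\infty$. Hence $H(t)=e^{i\chi}H_0e^{-i\chi}$ is essentially selfadjoint on $C_0^\infty$, with domain $\mathcal D$, and its graph and form norms are equivalent uniformly in $t$.

The substitution $u=e^{i\chi}w$ gives $|\nabla_Au|=|\nabla w|$ and turns \eqref{eq:schro} into
\begin{equation}\label{eq:w}
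  iw_t+G(t)w=0,\qquad G(t)=H_0-\chi_t .
\end{equation}
For $N_0$ large, \eqref{eq:chi} and the Kato--Rellich theorem show that $G(t)$ is selfadjoint on $\mathcal D$, and $\frac12H_0\le G(t)\le\frac32H_0$. By dominated convergence, $t\mapsto G(t)v$ is $C^1$ for each $v\in\mathcal D$.

For selfadjoint operators with a common domain and this $C^1$ property, Kato's theorem \cite[Chapter 5, Theorem 4.8]{Pa} provides a strongly continuous unitary propagator, and data in $\mathcal D$ give solutions in $C(\R;\mathcal D)\cap C^1(\R;L^2)$. For such solutions,
\[
  \Big|\frac d{dt}\langle Gw,w\rangle\Big|=\Big|\int\chi_{tt}|w|^2dx\Big|
  \lesssim\langle Gw,w\rangle .
\]
Gronwall's lemma and density give (H). The additional $\HH^{3/2}$ requirement of \cite{DF} holds as well, since $\mathcal D=\HH^2$.

\subsection*{A trapped packet}
Let $N\to\infty$, with $R=2^N$. All bounds below are uniform in $|t|\le T$. Put
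\[
  q=R(\cos2Nt,-\sin2Nt,0,\dots,0),\qquad p=(\sin2Nt,\cos2Nt,0,\dots,0),
\]
so that $z=q\cdot x/R+ip\cdot x$. With $\kappa=1-(N^2-1)R^2$, define
\[
  v=(N/\pi)^{n/4}\exp\Big(-\frac N2|x-q|^2+iNR\,p\cdot x+i(nN+\kappa)t\Big).
\]
Then $\|v\|=1$, and $v$ is a constant multiple of $\exp(-Nr^2/2+NRz+i(nN+\kappa)t)$. Using $z_t=2iNz$, $x\cdot\nabla z=z$ and $\nabla z\cdot\nabla z=0$, we find $iv_t-\Delta v+(N^2r^2+\kappa)v=0$. Thus
\[
  iv_t+G(t)v=hv,\qquad h=V-\chi_t-N^2r^2-\kappa .
\]

On the ball $|x-q|\le N$ we have, for large $N$, $\chi=\chi_N$ and $b=r^2-R^2$. Therefore
\[
  h=(N^2-1)(r^2-R^2)\big(\Re[(z/r)^N]-1\big)
\]
on this ball. The last factor attains its maximum $0$ at $x=q$, and its Hessian is $O(N^2/R^2)$, so it is $O(N^4/R^2)$. Since $r^2-R^2=O(NR)$, we get $h=O(N^7/R)$ there.

Outside the ball, $|h|\lesssim N^2(R^2+|x-q|^2)$, and the Gaussian tail contributes $O(N^2R^2e^{-N^3/4})$ to $\|hv\|$. Hence $\|hv\|\to0$. If $w$ solves \eqref{eq:w} with $w(0)=v(0)$, Duhamel's formula gives $\|w(t)-v(t)\|\to0$.

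\subsection*{Failure of the estimate}
The datum $f=e^{i\chi(0)}v(0)$ belongs to $\HH^1$, and
\begin{equation}\label{eq:datum}
  \|f\|_{\HH^{1/2}}^2=\|H_0^{1/4}v(0)\|^2\le\|H_0^{1/2}v(0)\|\lesssim NR .
\end{equation}
On the other hand $\|p\cdot\nabla v-iNRv\|=O(N^{1/2})$, so for large $N$
\[
  |\langle p\cdot\nabla w,v\rangle|=|\langle w,p\cdot\nabla v\rangle|\ge\tfrac12NR .
\]
Let $\omega=R^{n-1}(R\vee r)^{-n}$. Then $1/\omega\le R(1+|x-q|/R)^n$, so $\int|v|^2\omega^{-1}dx\lesssim R$. The Cauchy--Schwarz inequality now gives
\[
  \int\omega|\nabla_Au|^2dx=\int\omega|\nabla w|^2dx\gtrsim N^2R,\qquad|t|\le T .
\]
By \eqref{eq:datum}, the quotient in Proposition \ref{pro:counter} is at least a constant multiple of $N$, and so is unbounded. \qed

\end{document}
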